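\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A closed formula for the weight hierarchy of norm-trace codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generalized Hamming weights and their relative counterparts measure the information leaked in wire-tap coding and ramp secret sharing. For decreasing codes on the extended norm-trace curve $x^u=y^{q^{s-1}}+\cdots+y^q+y$, Camps-Moreno, L\'opez, Matthews, and San-Jos\'e expressed the $r$-th weight as an optimum over all sets of $r$ monomials, and asked for the optimal set in the case of one-point codes. We answer this question with a closed formula that holds for every one-point code, every $r$, and all $q$, $s$, and $u$. For arbitrary decreasing sets, we extend their theorem to curves with separated variables and compute the whole hierarchy in polynomial time. We also reduce the relative weights of two one-point codes to a minimum over a single integer when their degrees differ by a nongap, and we show that this hypothesis cannot be dropped. As a consequence, we obtain all generalized Feng--Rao distances of every numerical semigroup with two generators.
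\end{abstract}

\maketitle

\section{Introduction}

Wei \cite{Wei} used the generalized Hamming weights of a linear code to describe its behavior on the wire-tap channel of type II, and Luo et al.\ \cite{Luo} defined a relative version for nested codes. For algebraic geometry codes, the first estimates are due to Yang, Kumar, and Stichtenoth \cite{YKS} and to Munuera \cite{Mun}. Heijnen and Pellikaan \cite{HP} gave an order bound, which Barbero and Munuera \cite{BM} evaluated to find the weight hierarchy of Hermitian codes. Geil et al.\ \cite{GMMRL} gave the corresponding bound for relative weights.

Less is known explicitly for other curves whose Weierstrass semigroup has two generators. Delgado, Farr\'an, Garc\'ia-S\'anchez, and Llena \cite{DFGL} computed the generalized Feng--Rao distances of these semigroups for sufficiently large arguments. Olaya-Le\'on and Granados-Pinz\'on \cite{OG} found the second weight of the associated Castle codes. The work closest to ours is that of Camps-Moreno, L\'opez, Matthews, and San-Jos\'e \cite{CLMS}. They proved that a footprint-like bound is attained by all decreasing norm-trace codes, a family introduced in \cite{CLM}. For a code of dimension $\kappa$, their formula for the $r$-th weight is an optimum over $\binom{\kappa}{r}$ sets of monomials. They left open the problem of finding the optimal set for one-point codes, and that of treating other curves.

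Geil \cite{Geil} has since identified the bound of \cite{CLMS} with that of \cite{GMMRL}. For a wider class of curves, Sarmiento-Rosales, Guzm\'an-Vega, and Jim\'enez-Cervantes \cite{SGJ} determine more than half of the weights in the flag of one-point codes. Relative Feng--Rao distances of $C_{ab}$ curves are the subject of the recent preprint \cite{CGLMS}. Its full text was not available to us, so we cannot rule out some overlap with it.

In this paper, we carry out the optimization left open in \cite{CLMS}. Let $s\geq2$, let $u$ divide $\frac{q^s-1}{q-1}$, and consider over $\F_{q^s}$ the extended norm-trace curve
\[
x^u=y^{q^{s-1}}+\cdots+y^q+y .
\]
It has $n=(u(q-1)+1)q^{s-1}$ affine rational points, and its semigroup at infinity is $S=\langle q^{s-1},u\rangle=\{0=\rho_1<\rho_2<\cdots\}$. Let $C_\lambda$ be the one-point code of the divisor $\lambda P_\infty$. We prove that, for every $\lambda\geq 0$ and $1\leq r\leq\dim C_\lambda$,
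\begin{equation}\label{eq:intro}
d_r(C_\lambda)=n-\lambda+\rho_t+\bigl|\{\rho_t+1,\dots,\rho_t+\delta\}\setminus S\bigr| .
\end{equation}
Here $t=r+|S\cap[0,\lambda-n]|$, and $\delta$ is the least nonnegative integer for which both $\lambda-\rho_t-\delta$ and $n-\lambda+\rho_t+\delta$ lie in $S$. The main tool is an operation that merges corners of an ideal of $S$.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:dec} extends the main theorem of \cite{CLMS} to curves with separated variables and gives a polynomial-time algorithm for all decreasing sets. Section~\ref{sec:one} proves \eqref{eq:intro}, finds the exact condition under which it holds on the other curves, and derives the Feng--Rao distances. Section~\ref{sec:rel} treats the relative weights of one-point codes.

\section{Preliminaries}\label{sec:prelim}

Let $\F$ be a finite field. The support $\supp(D)$ of a subspace $D\subseteq\F^n$ is the set of positions at which some word of $D$ is nonzero.

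\begin{defn}
Let $C'\subset C$ be linear codes and $1\leq r\leq\dim C-\dim C'$. The relative generalized Hamming weight $M_r(C,C')$ is the least value of $|\supp(D)|$ over the $r$-dimensional subcodes $D\subseteq C$ with $D\cap C'=\{0\}$. The generalized Hamming weights are $d_r(C)=M_r(C,\{0\})$.
\end{defn}

The sequence $d_r(C)$, called the weight hierarchy, is strictly increasing \cite{Wei}.

All intervals below are intervals of integers. Fix coprime positive integers $a,b$, and let $S=\langle a,b\rangle=\{0=\rho_1<\rho_2<\cdots\}$. Write $\ell(m)=|S\cap[0,m]|$, which is $0$ for $m<0$. We use the following standard facts \cite[Section 5]{HLP}. The semigroup $S$ has $g=(a-1)(b-1)/2$ gaps, and $|S\setminus(e+S)|=e$ for $e\in S$. With $F=ab-a-b=2g-1$, every $z\in\Z$ satisfies
\begin{equation}\label{eq:sym}
z\notin S\iff F-z\in S .
\end{equation}
Fix also an integer $N\geq b$, and set
\[
n=Na,\qquad H=S\setminus(n+S),\qquad E=\{e\in S: n-e\in S\}.
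\]
Thus $H=\{ia+jb:0\leq i<N,\ 0\leq j<a\}$.

An \emph{ideal} is a nonempty set $I\subseteq\Z$, bounded below, with $I+S\subseteq I$. It is \emph{admissible} if $n+S\subseteq I\subseteq S$. By \eqref{eq:sym}, this is equivalent to $n\in I$ and $F\notin I$. For admissible $I$, put $\deg I=|S\setminus I|$. The ideal $e+S$ is admissible exactly when $e\in E$.

A set $J\subseteq H$ is \emph{closed} if $(J+S)\cap H\subseteq J$, that is, if $J=I\cap H$ for an admissible ideal $I$. For $A\subseteq H$ and $1\leq r\leq|A|$, define
\[
\Omega_r(A)=\min\{|J|: J\text{ closed},\ |J\cap A|\geq r\}.
\]
This is the order bound of \cite{HP,GMMRL}.

We now describe the curves. Let
\[
\Phi=y^a-c_0x^b+\sum_{ia+jb<ab}c_{ij}x^iy^j\in\F[x,y],\qquad c_0\neq0,
\]
and $R=\F[x,y]/(\Phi)$. The monomials $x^iy^j$ with $j<a$ form a basis of $R$, and their weights $ia+jb$ run once through $S$. We identify each of these monomials with its weight. For $0\neq f\in R$, let $w(f)$ be the largest weight in the expansion of $f$. Then $w(ff')=w(f)+w(f')$.

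Let $\Lambda\subseteq\F$ be a set of $N$ elements such that $\Phi(\xi,y)$ has $a$ distinct roots in $\F$ for each $\xi\in\Lambda$. Let $\X$ be the resulting set of $n$ points, and let $\ev\colon R\to\F^n$ be evaluation at $\X$. We say that $\X$ \emph{contains a grid} if $U\times V\subseteq\X$ for some sets with $|U|=b$ and $|V|=a$.

\begin{ex}\label{ex:curves}
A curve $A(x)=B(y)$ with $\deg A=b$ and $\deg B=a$ gives a grid whenever, for some $\gamma\in\F$, both $A-\gamma$ and $B-\gamma$ split into distinct linear factors and $\Lambda$ includes the roots of $A-\gamma$. For the extended norm-trace curve, take $\Lambda=\{\xi:\xi^u\in\F_q\}$ and $\gamma=1$. Then $\X$ consists of all affine rational points, and
\[
a=q^{s-1},\qquad b=u,\qquad N=u(q-1)+1 .
\]
\end{ex}

\begin{lem}\label{lem:IZ}
For $Z\subseteq\X$, the set $I_Z=\{w(f):0\neq f\in R,\ f|_Z=0\}$ is an admissible ideal of degree $|Z|$.
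\end{lem}
\begin{proof}
It is an ideal because $w$ is additive, and it contains $n=w\bigl(\prod_{\xi\in\Lambda}(x-\xi)\bigr)$. The monomials with weight outside $I_Z$ form a basis of $R$ modulo the functions vanishing on $Z$. That quotient has dimension $|Z|$.
\end{proof}

In particular $I_\X=n+S$, so the monomials in $H$ evaluate to a basis of $\F^n$. For $\M\subseteq H$, let $\cL(\M)$ be its span, and let $\ev(\M)$ be the image of $\cL(\M)$. We call $\M$ \emph{decreasing} if it contains every monomial dividing one of its members.

The set $H_\lambda=H\cap[0,\lambda]$ is decreasing. The code $C_\lambda=\ev(H_\lambda)$ is the image of all functions of weight at most $\lambda$, and it has dimension $\ell(\lambda)-\ell(\lambda-n)$. On the extended norm-trace curve it is the one-point code of $\lambda P_\infty$ \cite[Section 5]{CLMS}.

\section{Decreasing codes on curves with separated variables}\label{sec:dec}

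We first describe the closed sets row by row.

\begin{lem}\label{lem:rows}
The closed sets are the sets $\{x^iy^j: 0\leq j<a,\ z_j\leq i<N\}$ such that, for some $c\in[0,N-b]$,
\begin{equation}\label{eq:rows}
c+b\geq z_0\geq z_1\geq\cdots\geq z_{a-1}\geq c .
\end{equation}
\end{lem}
\begin{proof}
An ideal has the form $\{ia+jb:0\leq j<a,\ i\geq z_j\}$. Such a set is stable under adding $b$ exactly when $z_0\geq\cdots\geq z_{a-1}\geq z_0-b$. It is then admissible exactly when $z_0\leq N$ and $z_{a-1}\geq0$. These conditions follow from \eqref{eq:rows}, and they imply \eqref{eq:rows} with $c=\min\{z_{a-1},N-b\}$.
\end{proof}

For the extended norm-trace curve, the next result is the content of Theorem~3.2 of \cite{CLMS} and of its relative version. We use products of linear factors, as they do. A suitable ordering of $\Lambda$ removes the need for cases.

\begin{thm}\label{thm:sharp}
Let $\M_2\subset\M_1\subseteq H$ be decreasing sets, with $\M_2$ possibly empty. Assume that every element of $A=\M_1\setminus\M_2$ has larger weight than every element of $\M_2$. Then, for $1\leq r\leq|A|$,
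\[
M_r(\ev(\M_1),\ev(\M_2))\geq\Omega_r(A),
\]
with equality if $\X$ contains a grid.
\end{thm}
\begin{proof}
Let $D\subseteq\cL(\M_1)$ have dimension $r$ and meet $\cL(\M_2)$ trivially. Let $Z$ be its set of common zeros in $\X$. The nonzero elements of $D$ have $r$ distinct weights, and these lie in $A\cap I_Z$. By Lemma~\ref{lem:IZ}, the closed set $I_Z\cap H$ has $n-|Z|$ elements. This proves the inequality.

Suppose that $U\times V\subseteq\X$ is a grid. Let $J$ be a closed set with $|J\cap A|\geq r$, and take $z_j$ and $c$ as in Lemma~\ref{lem:rows}. Write $V=\{\eta_0,\dots,\eta_{a-1}\}$, and order $\Lambda=\{\xi_0,\dots,\xi_{N-1}\}$ so that $U=\{\xi_c,\dots,\xi_{c+b-1}\}$. Let $Z$ consist of all points of $\X$ above $\xi_0,\dots,\xi_{c-1}$, together with the points $(\xi_i,\eta_j)$ with $c\leq i<z_j$. Then $|Z|=\sum_j z_j=n-|J|$. For $x^iy^j\in J$, put
\[
f_{ij}=\prod_{i'<i}(x-\xi_{i'})\prod_{j'<j}(y-\eta_{j'}).
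\]
Since $i\geq c$, this function vanishes above $\xi_0,\dots,\xi_{c-1}$. If $(\xi_{i'},\eta_{j'})$ is one of the other points of $Z$, then either $j'<j$ or $i'<z_{j'}\leq z_j\leq i$. Hence $f_{ij}$ vanishes on $Z$.

Choose $r$ monomials in $J\cap A$. The corresponding $f_{ij}$ lie in $\cL(\M_1)$, because $\M_1$ is decreasing, and they have distinct weights in $A$. They therefore give an $r$-dimensional subcode that meets $\ev(\M_2)$ trivially and has support of size at most $|J|$.
\end{proof}

The value $\Omega_r(A)$ can be found without examining the subsets of $A$. Let $\nu_j(z)$ be the number of monomials $x^iy^j\in A$ with $i\geq z$. For $0\leq c\leq N-b$, $0\leq j<a$, $c\leq z\leq c+b$, and $0\leq r\leq|A|$, define
\[
T_c(j,z,r)=\min\bigl\{T_c(j,z+1,r),\ N-z+T_c\bigl(j-1,z,\max\{0,r-\nu_j(z)\}\bigr)\bigr\}.
\]
The boundary values are $T_c(j,c+b+1,r)=\infty$, $T_c(-1,z,0)=0$, and $T_c(-1,z,r)=\infty$ for $r>0$.

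\begin{thm}\label{thm:dp}
For every nonempty $A\subseteq H$, we have $\Omega_r(A)=\min_c T_c(a-1,c,r)$. Consequently, if $\X$ contains a grid, all the weights in Theorem~\ref{thm:sharp} can be computed with $O(nb|A|)$ additions and comparisons.
\end{thm}
\begin{proof}
We claim that $T_c(j,z,r)$ is the minimum of $\sum_{i\leq j}(N-z_i)$ over the sequences $c+b\geq z_0\geq\cdots\geq z_j\geq z$ with $\sum_{i\leq j}\nu_i(z_i)\geq r$. This follows by induction, since the two terms of the recursion correspond to $z_j>z$ and $z_j=z$. Lemma~\ref{lem:rows} now gives the formula. The table has $(N-b+1)a(b+1)(|A|+1)$ entries.
\end{proof}

\section{Generalized Hamming weights of one-point codes}\label{sec:one}

We use the description of ideals by lattice paths; see, for example, \cite{MU}. For an ideal $I$, the set $\{(X,Y)\in\Z^2:Xa+Yb\in I\}$ is closed upwards and invariant under translation by $(b,-a)$. Its minimal points form a sequence $(X_i,Y_i)_{i\in\Z}$ with $X_i$ strictly increasing and $Y_i$ strictly decreasing, and $(X_{i+k},Y_{i+k})=(X_i+b,Y_i-a)$ for some $k\geq1$. Conversely, every such sequence defines an ideal. We call
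\[
\alpha_i=X_ia+Y_ib\qquad\text{and}\qquad\beta_i=(X_{i+1}-1)a+(Y_i-1)b
\]
the \emph{inner} and \emph{outer corners} of $I$, and we order them cyclically as $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k$.

The inner corners are the minimal generators of $I$, and $\Z\setminus I=\bigcup_i(\beta_i-S)$. Removing an inner corner from $I$, or adding an outer corner to it, gives another ideal. The positive integers $\sigma_i=X_{i+1}-X_i$ and $\tau_i=Y_i-Y_{i+1}$ sum over a period to $b$ and $a$, respectively, and
\begin{equation}\label{eq:steps}
\beta_i+a+b=\alpha_i+\sigma_ia=\alpha_{i+1}+\tau_ib .
\end{equation}

For example, let $1\leq i<b$ and $1\leq j<a$, and put $e_{ij}=ia+jb-ab$. The minimal points $(0,j)$ and $(i,0)$ give the outer corners $F+e_{ij}$ and $F$. By \eqref{eq:sym},
\begin{equation}\label{eq:rect}
(ia+S)\cup(jb+S)=S\cap(e_{ij}+S),\qquad |S\setminus(e_{ij}+S)|=ij .
\end{equation}

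Let $P(m)$ be the number of pairs of nonnegative integers $(i,j)$ with $ia+jb\leq m$. Every integer is uniquely of the form $Xa+Yb$ with $X_1\leq X<X_1+b$. If $X_i\leq X<X_{i+1}$, it belongs to $I$ exactly when $Y\geq Y_i$. Writing each of these half-strips as a difference of two quadrants, we obtain, for all $\mu\in\Z$,
\begin{align}
|I\cap(-\infty,\mu]|&=\sum_{i=1}^k\bigl(P(\mu-\alpha_i)-P(\mu-\beta_i-a-b)\bigr),\label{eq:h0}\\
|(\mu,\infty)\setminus I|&=\sum_{i=1}^k\bigl(P(\beta_i-\mu-1)-P(\alpha_i-a-b-\mu-1)\bigr).\label{eq:h1}
\end{align}

To treat the absolute and relative weights together, fix $\lambda\in\Z$ and $\Delta\in S$, and put
\[
W=(\lambda-\Delta,\lambda],\qquad h^1(I)=|(\lambda,\infty)\setminus I|,\qquad P_\Delta(m)=P(m)-P(m-\Delta).
\]
We say that $I'$ \emph{dominates} $I$ if $|I'\cap W|\geq|I\cap W|$ and $h^1(I')\geq h^1(I)$. An inner corner is \emph{good} if it is at most $\lambda$, and an outer corner is \emph{good} if it is greater than $\lambda$.

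\begin{lem}\label{lem:super}
Let $m_1,m_2,v$ be nonnegative integers.
\begin{enumerate}
\item If $va>m_2$, then $P(m_1+va)\geq P(m_1)+P(m_2)$.
\item If $va\geq m_2+b$, then $P_\Delta(m_1+va)\geq P_\Delta(m_1)+P_\Delta(m_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Among the pairs counted by $P(m_1+va)$, those with $i\geq v$ number $P(m_1)$. Those with $i<v$ include all the pairs counted by $P(m_2)$.

(2) Let $f_c(m)=\max\{0,\lfloor m/c\rfloor+1\}$. Then $P(m)-P(m-a)=f_b(m)$ and $P(m)-P(m-b)=f_a(m)$. Since $\Delta\in S$, telescoping writes $P_\Delta(m)$ as a sum of terms $f_c(m-d)$, where $c\in\{a,b\}$ and $d\geq0$ do not depend on $m$. So it suffices to prove that
\[
f_c(m_1+va-d)\geq f_c(m_1-d)+f_c(m_2-d).
\]
If $m_1<d$, this holds because $f_c(m_1-d)=0$ and $m_1+va\geq m_2$. If $m_1\geq d$, the left side is at least $f_c(m_1-d)+\lfloor va/c\rfloor$. For both values of $c$, the hypothesis gives $\lfloor va/c\rfloor\geq\lfloor m_2/c\rfloor+1\geq f_c(m_2-d)$.
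\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:merge}
Let $I$ be an ideal with $k\geq2$ inner corners, and suppose that four consecutive corners are good. Then $I$ is dominated by an ideal $I'$ whose corners are obtained as follows. The middle two of the four are deleted. Of the other two, the inner corner $\alpha$ is replaced by an element of $\alpha-S$, and the outer corner $\beta$ by an element of $\beta+S$. All remaining corners are unchanged.
\end{lem}
\begin{proof}
The statement is symmetric in $a$ and $b$, and exchanging them reverses the cyclic order. We may thus assume that the four corners are $\beta_{i-1},\alpha_i,\beta_i,\alpha_{i+1}$. Put $m=\lambda-\alpha_i\geq0$ and $m'=\beta_i-\lambda-1\geq0$. By \eqref{eq:steps}, we have $\sigma_ia=m+m'+a+b+1$. Hence $v'=\lfloor m'/a\rfloor+1$ and $v=\sigma_i-v'$ are positive and satisfy
\[
v'a>m',\qquad va>m+b .
\]
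In every period, delete $(X_i,Y_i)$ and replace $(X_{i+1},Y_{i+1})$ by $(X_i+v',Y_{i+1})$. The new sequence is still strictly monotone in both coordinates, so it defines an ideal $I'$. The corners $\alpha_i$ and $\beta_i$ disappear, $\alpha_{i+1}$ becomes $\alpha_{i+1}-va$, and $\beta_{i-1}$ becomes $\beta_{i-1}+v'a$. No other corner changes, and the two new corners are good.

A good outer corner contributes nothing to \eqref{eq:h0} when $\mu\leq\lambda$. A good inner corner contributes nothing to \eqref{eq:h1} when $\mu=\lambda$. With $m_1=\lambda-\alpha_{i+1}\geq0$ and $m_1'=\beta_{i-1}-\lambda-1\geq0$, it follows that
\begin{align*}
|I'\cap W|-|I\cap W|&=P_\Delta(m_1+va)-P_\Delta(m_1)-P_\Delta(m),\\
h^1(I')-h^1(I)&=P(m_1'+v'a)-P(m_1')-P(m').
\end{align*}
Both differences are nonnegative by Lemma~\ref{lem:super}.
\end{proof}

\begin{prop}\label{prop:types}
Every admissible ideal is dominated by an admissible ideal of one of the following types, where $1\leq i<b$ and $1\leq j<a$:
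\begin{enumerate}
\item[(i)] $e+S$, with $e\in E$;
\item[(ii)] $S\cap(e_{ij}+S)$, with $F\leq\lambda$;
\item[(iii)] $(n-e_{ij}+S)\cup(n+S)$, with $\lambda<n$.
\end{enumerate}
\end{prop}
\begin{proof}
Call an admissible ideal \emph{reduced} if all its corners are good, with the possible exceptions of an inner corner equal to $n$ and an outer corner equal to $F$. If $I$ is not reduced, we can remove an inner corner $\alpha\neq n$ with $\alpha>\lambda$, or add an outer corner $\beta\neq F$ with $\beta\leq\lambda$. The result is admissible and dominates $I$. Each such step increases $|I\cap(-\infty,\lambda]|+h^1(I)$, and there are finitely many admissible ideals. So we may assume that $I$ is reduced.

We use induction on the number $k$ of inner corners. If $k=1$, then $I$ is of type (i). Let $k\geq2$. Since $I$ is admissible, there are an inner corner $\alpha^*$ with $n\in\alpha^*+S$ and an outer corner $\beta^*$ with $F\in\beta^*-S$. If Lemma~\ref{lem:merge} can be applied without deleting $\alpha^*$ or $\beta^*$, then $n\in I'$ and $F\notin I'$. In that case $I'$ is reduced and has $k-1$ inner corners, so the induction hypothesis applies. There are three cases.

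\emph{Case (1): all corners are good.} The corners other than $\alpha^*$ and $\beta^*$ form two arcs of the cycle, each of even length, with total length $2k-2\geq2$. So two of them are adjacent. Apply Lemma~\ref{lem:merge} with these two in the middle.

\emph{Case (2): $\beta_p=F\leq\lambda$ for some $p$.} By \eqref{eq:steps}, we have $\alpha_p=(b-\sigma_p)a$ and $\alpha_{p+1}=(a-\tau_p)b$. Since $N\geq b$, the difference $n-\alpha_p$ is a nonzero element of $S$. So $n$ is not an inner corner, and every corner except $\beta_p$ is good. If $k=2$, then $I$ is of type (ii) by \eqref{eq:rect}. If $k\geq3$, take $\alpha^*=\alpha_p$ and $\beta^*=\beta_p$, and apply the lemma to $\beta_{p-2},\alpha_{p-1},\beta_{p-1},\alpha_p$.

\emph{Case (3): $\alpha_{p+1}=n>\lambda$ for some $p$.} We have just seen that Case (2) cannot occur, so every other corner is good. By \eqref{eq:steps},
\[
\beta_p-F=(N-b)a+\tau_pb\in S,\qquad n-\alpha_p=\sigma_pa+(a-\tau_p)b-ab .
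\]
If $k=2$, the second identity shows that $I$ is of type (iii). If $k\geq3$, take $\alpha^*=\alpha_{p+1}$ and $\beta^*=\beta_p$, and apply the lemma to $\alpha_{p-1},\beta_{p-1},\alpha_p,\beta_p$.
\end{proof}

We now relate domination to the order bound.

\begin{lem}\label{lem:reduce}
Let $1\leq r\leq|H\cap W|$ and $t=r+|(n+S)\cap W|$. Then
\begin{align*}
\Omega_r(H\cap W)&=r+\min\{|J\cap(\lambda,\infty)|: J\text{ closed},\ |J\cap W|\geq r\}\\
&=r+h^1(n+S)-\max\{h^1(I): I\text{ admissible},\ |I\cap W|\geq t\}.
\end{align*}
\end{lem}
\begin{proof}
Let $J$ be closed with $|J\cap W|\geq r$. Then $|J|\geq r+|J\cap(\lambda,\infty)|$. Discarding all elements of $J$ below the $r$-th largest element of $J\cap W$ leaves a closed set of exactly this size. This proves the first equality. For the second, write $J=I\setminus(n+S)$ with $I$ admissible.
\end{proof}

For every $e\in\Z$, we have $h^1(e+S)=|(\lambda-e,\infty)\setminus S|=g+\ell(\lambda-e)-(\lambda-e)-1$. This is a nondecreasing function of $e$, and
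\begin{equation}\label{eq:principal}
h^1(n+S)-h^1(e+S)=n-e-\ell(\lambda-e)+\ell(\lambda-n).
\end{equation}

For the absolute weights, types (ii) and (iii) can be avoided under the following condition on $(a,b,N)$:
\begin{equation}\label{eq:star}
E\cap[e_{ij},\,ij]\neq\emptyset\quad\text{for all }1\leq i<b\text{ and }1\leq j<a.\tag{$*$}
\end{equation}

\begin{lem}\label{lem:star}
Condition \eqref{eq:star} holds if $N\geq2b$. It also holds if $N=b+1$ and $b\mid 2a-1$. In particular, it holds for every extended norm-trace curve.
\end{lem}
\begin{proof}
Put $i'=b-i$ and $j'=a-j$, so that $e_{ij}=ab-i'a-j'b$ and $ij=e_{ij}+i'j'$. Since $0\in E$, we may assume $e_{ij}>0$. Let $e$ be the least element of $S$ with $e\geq e_{ij}$.

We claim that $e\leq ij$. The claim is symmetric in $a$ and $b$, so assume $a\leq b$ while proving it. By \eqref{eq:sym}, a gap $z\geq e_{ij}$ has the form $ab-i''a-j''b$ with $i'',j''\geq1$. Then $a+j''b\leq i'a+j'b$, which gives $j''\leq i'+j'-1\leq i'j'$. Hence these gaps lie in at most $i'j'$ classes modulo $a$. The consecutive gaps $e_{ij},\dots,e-1$ include no multiple of $a$, so they lie in distinct classes. Thus $e-e_{ij}\leq i'j'$, as claimed.

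If $N\geq2b$, then $n-e>ab>F$, so $e\in E$. Now let $N=b+1$ and $2a\equiv1\pmod b$. If $e_{ij}\leq a$, then $e\leq a$ and $n-e\geq ab$, so again $e\in E$. Otherwise, consider $e'=e_{ij}+\lceil i'/2\rceil\leq ij$. We have
\[
e'\equiv-i'a+2a\lceil i'/2\rceil=\varepsilon a\pmod b,\qquad\varepsilon\in\{0,1\}.
\]
As $a<e'<ab$, it follows that $e'=\varepsilon a+vb$ with $0\leq v<a$. Then $n-e'=(1-\varepsilon)a+(a-v)b$, so $e'\in E$.

For the extended norm-trace curve, $N\geq2b$ when $q\geq3$. When $q=2$, we have $N=b+1$, and $b$ divides $2^s-1=2a-1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Assume \eqref{eq:star}. Let $\lambda\geq0$ and $1\leq r\leq|H_\lambda|$. Put $t=r+\ell(\lambda-n)$, and let $e$ be the largest element of $E$ with $e\leq\lambda-\rho_t$. Then
\begin{equation}\label{eq:main}
\Omega_r(H_\lambda)=n-e-\ell(\lambda-e)+t .
\end{equation}
If $\X$ contains a grid, this number is $d_r(C_\lambda)$. In particular, \eqref{eq:intro} holds on every extended norm-trace curve.

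Conversely, if \eqref{eq:star} fails, then \eqref{eq:main} fails for $r=1$ and some $\lambda$.
\end{thm}
\begin{proof}
The integer $e$ exists because $0\in E$ and $t\leq\ell(\lambda)$. Choose $\Delta\in S$ with $\Delta>\lambda$. For admissible $I$, the number $h^0(I)=|I\cap W|$ then counts all elements of $I$ up to $\lambda$. Removing an element of $S$ either lowers $h^0$ by one or raises $h^1$ by one, so
\begin{equation}\label{eq:RR}
h^0(I)-h^1(I)=\lambda+1-g-\deg I .
\end{equation}
We show that the ideals of types (ii) and (iii) are dominated by ideals of type (i). Using \eqref{eq:star}, choose $e'\in E$ with $e_{ij}\leq e'\leq ij$.

Let $I$ be of type (ii). By \eqref{eq:rect}, we have $\deg I=ij\geq e'$. Since $F\leq\lambda$, the ideals $I$ and $e_{ij}+S$ agree above $\lambda$. Thus $h^1(I)=h^1(e_{ij}+S)\leq h^1(e'+S)$. Now \eqref{eq:RR} gives $h^0(I)\leq h^0(e'+S)$.

Let $I$ be of type (iii). By \eqref{eq:rect}, the set $I\setminus(n+S)$ has $ij$ elements, so $\deg I=n-ij\leq n-e'$. Since $\lambda<n$, we have $h^0(I)=\ell(\lambda-n+e_{ij})\leq h^0(n-e'+S)$. Now \eqref{eq:RR} gives $h^1(I)\leq h^1(n-e'+S)$, and $n-e'\in E$.

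By Proposition~\ref{prop:types}, the maximum in Lemma~\ref{lem:reduce} is therefore attained at an ideal $e''+S$ with $e''\in E$. The condition $h^0(e''+S)\geq t$ means $e''\leq\lambda-\rho_t$, and $h^1(e''+S)$ is nondecreasing in $e''$. So we may take $e''=e$, and \eqref{eq:principal} gives \eqref{eq:main}. The statement about $d_r$ follows from Theorem~\ref{thm:sharp}. Substituting $e=\lambda-\rho_t-\delta$ turns \eqref{eq:main} into \eqref{eq:intro}, which applies by Example~\ref{ex:curves} and Lemma~\ref{lem:star}.

Finally, suppose that \eqref{eq:star} fails at $(i,j)$, so that $e_{ij}>0$. Take $r=1$ and $\lambda=n-e_{ij}=(N-i)a+(a-j)b\in H$. The closed set $H\cap(\lambda+S)$ has $ij$ elements by \eqref{eq:rect}, so $\Omega_1(H_\lambda)\leq ij$. On the other hand, $n-e$ is the least element of $E$ that is at least $e_{ij}$, so $n-e>ij$. The set $E$ contains all multiples of $a$ and of $b$ in $[0,ab]$. Hence $\lambda-e<\min\{a,b\}$ and $\ell(\lambda-e)=1$. The right side of \eqref{eq:main} is thus $n-e>ij$.
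\end{proof}

\begin{rem}
The proofs identify an optimal set of monomials, as requested in \cite[Section 6]{CLMS}. It consists of the $r$ monomials of largest weight in $H_\lambda\cap(e+S)$.
\end{rem}

\begin{ex}
Let $q=2$, $s=3$, and $u=7$. Then $S=\langle4,7\rangle$, $n=32$, and
\[
E=\{0,4,7,8,11,12,14,16,18,20,21,24,25,28,32\}.
\]
For the $[32,11]$ code $C_{19}$, Theorem~\ref{thm:main} gives the following values.
\[
\begin{array}{c|ccccccccccc}
r&1&2&3&4&5&6&7&8&9&10&11\\\hline
\rho_r&0&4&7&8&11&12&14&15&16&18&19\\
e&18&14&12&11&8&7&4&4&0&0&0\\
d_r&14&18&20&21&24&25&27&28&30&31&32
\end{array}
\]
\end{ex}

Without a grid, the minimum distances decide whether the formula is exact.

\begin{cor}
Assume \eqref{eq:star}. The right side of \eqref{eq:main} is a lower bound for $d_r(C_\lambda)$. It is attained for all $\lambda$ and $r$ if and only if $d_1(C_e)=n-e$ for all $e\in E\setminus\{n\}$.
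\end{cor}
\begin{proof}
The bound follows from Theorems~\ref{thm:sharp} and~\ref{thm:main}, and the condition is its special case $r=1$, $\lambda=e$. Conversely, assume the condition, and take $t$ and $e$ as in Theorem~\ref{thm:main}. Then $e<n$ because $\rho_t>\lambda-n$. So some $f$ with $w(f)\leq e$ has $e$ zeros in $\X$. The products $ff'$ with $w(f')\leq\lambda-e$ give a subcode of $C_\lambda$ with support of size at most $n-e$. Its dimension is at least $r'=\ell(\lambda-e)-\ell(\lambda-n)\geq r$. By strict monotonicity, $d_r(C_\lambda)\leq n-e-(r'-r)$, which is the right side of \eqref{eq:main}.
\end{proof}

The generalized Feng--Rao distance $\delta^r_{FR}(m)$ is the least size of $S\cap\bigcup_{i=1}^r(m_i-S)$ over all elements $m_1<\cdots<m_r$ of $S$ with $m_1\geq m$. It is shown in \cite{DFGL} that $\delta^r_{FR}(m)=m+1-2g+\rho_r$ for $m\geq4g-1$. We obtain its value for every $m$.

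\begin{cor}
Let $m\geq0$, $r\geq1$, and $t=r+\ell(F-m)$. If $e$ is the least element of $S$ with $e\geq m-F+\rho_t$, then
\[
\delta^r_{FR}(m)=e-\ell(e+F-m)+t .
\]
\end{cor}
\begin{proof}
By \eqref{eq:sym}, the map $z\mapsto n+F-z$ is an involution of $H$. It takes the closed sets to the sets $D\subseteq H$ with $S\cap(D-S)\subseteq D$. For $N$ large, an optimal choice of the $m_i$ lies in $H$, and hence $\delta^r_{FR}(m)=\Omega_r(H_{n+F-m})$. For $N$ large we also have $e\in E$, and \eqref{eq:star} holds. Apply Theorem~\ref{thm:main}, whose integer $e$ is our $n-e$.
\end{proof}

\section{Relative generalized Hamming weights of one-point codes}\label{sec:rel}

The results of this section do not require \eqref{eq:star}. We set $C_\mu=\{0\}$ for $\mu<0$, so that the absolute weights are included.

\begin{thm}\label{thm:rel}
Suppose that $\X$ contains a grid and that $\Delta=\lambda-\mu\in S$. Let $1\leq r\leq\dim C_\lambda-\dim C_\mu$, and write $J_e=H\cap(e+S)$. Then
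\begin{equation}\label{eq:rel}
M_r(C_\lambda,C_\mu)=r+\min\bigl\{|J_e\cap(\lambda,\infty)|: e\in\Z,\ |J_e\cap(\mu,\lambda]|\geq r\bigr\},
\end{equation}
and it suffices to consider $-ab<e<n+ab$.

Moreover, put $t=r+\ell(\lambda-n)-\ell(\mu-n)$, and let $\omega_t$ be the $t$-th smallest element of $S\setminus(\Delta+S)$. Then
\begin{equation}\label{eq:apery}
M_r(C_\lambda,C_\mu)\geq n-\lambda+\omega_t-\ell(\omega_t)+\ell(\lambda-n)+r,
\end{equation}
with equality if $\lambda-\omega_t\in E$. In particular, equality holds if $2g\leq\lambda-\omega_t\leq n-2g$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:sharp}, we have $M_r(C_\lambda,C_\mu)=\Omega_r(H\cap W)$ with $W=(\mu,\lambda]$. Every $J_e$ is closed. Every ideal listed in Proposition~\ref{prop:types} meets $H$ in some $J_e$ with $-ab<e<n+ab$. So \eqref{eq:rel} follows from Lemma~\ref{lem:reduce}.

The element $\omega_t$ exists because $t\leq|S\cap W|\leq\Delta$. An ideal of type (ii) is contained in $e_{ij}+S$ and agrees with it above $\lambda$. An ideal of type (iii) contains $n-e_{ij}+S$ and agrees with it up to $\lambda$. Hence every admissible ideal is dominated by some $e+S$ with $e\in\Z$.

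Now $|(e+S)\cap W|=\ell(\lambda-e)-\ell(\lambda-e-\Delta)$ is the number of elements of $S\setminus(\Delta+S)$ that are at most $\lambda-e$. It is at least $t$ exactly when $e\leq\lambda-\omega_t$. So the maximum in Lemma~\ref{lem:reduce} is at most $h^1(\lambda-\omega_t+S)$, with equality if this ideal is admissible. Equation \eqref{eq:principal} completes the proof.
\end{proof}

The hypothesis on $\Delta$ holds whenever $\lambda-\mu\geq2g$. On the Hermitian curve with $\lambda<n$ and $\Delta=q+1$, we have $\omega_r=(r-1)q$. The right side of \eqref{eq:apery} is then $n-\lambda+\sum_{i=0}^{r-2}(q-i)$, the bound found in \cite{GMMRL}. The next example shows that \eqref{eq:rel} can fail when $\Delta$ is a gap.

\begin{ex}
Let $q=s=3$ and $u=13$. Then $S=\langle9,13\rangle$, $F=95$, and $n=243$. Take $\lambda=127$, $\mu=125$, and $r=2$. The ideal generated by $126=100+2\cdot13$ and $127=100+3\cdot9$ is admissible, and its degree is $100+6$ by \eqref{eq:rect}. So $M_2(C_{127},C_{125})=137$.

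The first two consecutive elements of $S$ are $26$ and $27$, so the minimum in \eqref{eq:rel} runs over integers $e\leq100$. For these, $n\in e+S$, and since $\lambda>F$ we have $|J_e\cap(\lambda,\infty)|=h^1(n+S)-h^1(e+S)$. This is smallest at $e=100$, where it equals $143-\ell(27)=136$. The right side of \eqref{eq:rel} is therefore $138$.
\end{ex}

\section{Future work}

When $\lambda-\mu$ is a gap, Theorem~\ref{thm:dp} still computes the relative weights in polynomial time, but we do not have a closed formula for them. It also remains open whether Theorem~\ref{thm:sharp} has an analogue when $a$ and $b$ are not coprime, and whether Lemma~\ref{lem:merge} can be adapted to two-point codes.

\end{document}
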